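\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tmL}{\widetilde{\mathcal{L}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Sato and Yasuhara proved that, in each of the two link concordance groups of Donald and Owens, the complement of the knot concordance group is isomorphic to $\Z^\infty\oplus(\Z/2\Z)^\infty$. We give a short elementary proof. A single count of annuli shows that these complements are direct sums of cyclic groups of order $2$ or $\infty$, and linking numbers in $S^3$ show that both orders occur infinitely often. The same count recovers the unique prime decomposition of Sato and Yasuhara.
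\end{abstract}

\title[The structure theorem for concordance groups of links]{A short proof of the structure theorem for concordance groups of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A {\it marked link} is a link in $S^3$ with one distinguished oriented component, called the {\it marked component}. It is {\it partly oriented} if the other components carry no orientation, and {\it marked oriented} if they are all oriented. Two links of the same kind have a connected sum $L\#L'$, formed along the marked components. We write $L^*$ for the mirror image of $L$, and $-L$ for $L$ with its orientations reversed.

\begin{dfn}[{\cite[Definition 2]{DO}}]
Call a smoothly and properly embedded surface $F\subset B^4$ with $\partial F=L$ a {\it null surface} for $L$ if
\begin{itemize}
\item one component of $F$ is a disk bounded by the marked component, and every other component is an annulus or a M\"obius band;
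\item in the marked oriented case, $F$ is oriented and $L$ is its oriented boundary.
\end{itemize}
Links $L_0$ and $L_1$ are {\it $\chi$-concordant} if $-L_0^*\#L_1$ has a null surface.
\end{dfn}

We take from Donald and Owens \cite[Theorems 1 and 2, Lemma 2.3]{DO} only the following foundations. Connected sum makes the $\chi$-concordance classes of partly oriented links into an abelian group $\mL$, and those of marked oriented links into an abelian group $\tmL$. In both groups $-[L]=[-L^*]$, and $[L]=0$ exactly when $L$ has a null surface. Forgetting orientations defines a homomorphism $\tmL\to\mL$. Finally,
\[
\mL=\mC\oplus\mL_0\quad\text{and}\quad\tmL=\mC\oplus\tmL_0 .
\]
Here $\mC$ is the knot concordance group, and the subscript $0$ indicates the subgroup represented by links with slice marked component. Our purpose is to give a simple proof of the following theorem of Sato and Yasuhara, in which the exponent $\infty$ denotes a countably infinite direct sum.

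\begin{thm}[{Structure Theorem \cite[Theorem 1.2]{SY}}]
\label{thm:main}
$\mL_0\cong\tmL_0\cong\Z^\infty\oplus(\Z/2\Z)^\infty$.
\end{thm}

Donald and Owens had found a subgroup $\Z^\infty\oplus(\Z/2\Z)^\infty$ of $\mL_0$ and a subgroup $\Z^\infty$ of $\tmL_0$, using double branched covers. The proof in \cite{SY} has two halves. The first studies {\it minimizers}, that is, representatives with the fewest components, and uses them to define prime elements. It shows that the connected sum of minimizers of two primes is again a minimizer unless the primes cancel, and then reduces longer relations to this case. The second half produces infinitely many primes of each of the orders $2$ and $\infty$ from cables of the Whitehead link and the Borromean rings. It uses linking numbers in branched covers, computed from Goeritz matrices, and the obstruction of \cite{Y} to bounding a M\"obius band. A shorter version of the second half is sketched in \cite[Section 1]{SY}; it relies on the same obstruction and on known elements of $\mC$.

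We simplify both halves. From now on $\mL_0^*$ stands for $\mL_0$ or $\tmL_0$, a {\it link} is a marked link of the corresponding kind with slice marked component, and every {\it sublink} contains the marked component.

Call a link $L$ {\it irreducible} if $[L]$ is not in the subgroup of $\mL_0^*$ generated by the links with fewer components than $L$. In that case $[L]\ne0$, and $-L^*$ is irreducible too. Choose one element from each set $\{x,-x\}$, where $x$ is the class of an irreducible link. Let $\mP_2$ consist of the chosen elements of order $2$, and $\mP_\infty$ of the other chosen elements.

\begin{thm}
\label{thm:basis}
The homomorphism
\[
\bigoplus_{x\in\mP_\infty}\Z\ \oplus\bigoplus_{x\in\mP_2}\Z/2\Z\longrightarrow\mL_0^*,
\qquad (k_x)\longmapsto\sum_x k_x\,x,
\]
is an isomorphism.
\end{thm}

The idea of discarding components of a null surface comes from \cite{SY}. In particular, the proof of \cite[Lemma 2.3]{SY} retains the annuli that meet one term of a three-term relation. Our observation is that one should do this in a relation of arbitrary length, for {\it a term with the most components}. Irreducibility then produces a cancelling term at once, and neither minimizers nor the lemma on two primes is needed. The resulting cancellation statement, and the algebra that turns it into a basis, correspond to \cite[Proposition 2.4 and Theorem 2.6]{SY}.

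Although we do not need this for Theorem~\ref{thm:main}, the basis is the same as in \cite{SY}. There a non-zero element is called {\it prime} if none of its minimizers is a connected sum of two links that both have an unmarked component.

\begin{cor}[{cf.\ \cite[Theorem 1.3]{SY}}]
\label{cor:prime}
The primes of $\mL_0^*$ are exactly the classes of irreducible links. Hence every element is a finite sum of non-zero terms $k_ix_i$, with $x_i$ prime and $x_i\neq\pm x_j$ for $i\ne j$, and these terms are unique up to order.
\end{cor}

It remains to count the summands in Theorem~\ref{thm:basis}. We choose examples for which the ordinary linking number suffices, and which serve for both groups at once.

\begin{prop}
\label{prop:example}
There are marked oriented links $T_n$ and $R_n$ $(n=3,5,7,\dots)$ with unknotted marked components such that, in both $\mL_0$ and $\tmL_0$,
\begin{itemize}
\item[(1)] the classes $[T_n]$ are linearly independent over $\Z$;
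\item[(2)] the classes $[R_n]$ are pairwise distinct and have order $2$.
\end{itemize}
\end{prop}

The total linking number with the marked component was already used in \cite[Lemmas 2.4 and 3.1]{DO}; we apply the same principle to pairs of components of a null surface. As in \cite{DO} and \cite{SY}, and classically for knots, order $2$ comes from an isotopy between $L$ and $-L^*$.

\begin{remark}
We never use the smoothness of a null surface, so the proof also applies to the locally flat versions of the groups defined in \cite{DO}. The further results of \cite{SY}, on Brunnian links and on the kernel of $\tmL_0\to\mL_0$, are not treated here.
\end{remark}

\section{Irreducible decomposition in $\mL_0^*$}

This section contains the proofs of Theorem~\ref{thm:basis} and Corollary~\ref{cor:prime}. Write $u(L)$ for the number of unmarked components of $L$. A link with $u(L)=0$ is a slice knot, so it represents $0$.

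\begin{lem}
\label{lem:count}
If $[L_0]+[L_1]+\dots+[L_k]=0$, then there are sublinks $L_i'\subset L_i$ $(1\le i\le k)$ such that
\[
[L_0]+[L_1']+\dots+[L_k']=0
\quad\text{and}\quad
u(L_1')+\dots+u(L_k')\le u(L_0).
\]
\end{lem}

\begin{proof}
Take a null surface for $L_0\#L_1\#\cdots\#L_k$. Keep the disk and those components that contain an unmarked component of $L_0$, and discard the rest. The result is a null surface for $L_0\#L_1'\#\cdots\#L_k'$, for some sublinks $L_i'\subset L_i$. We have kept at most $u(L_0)$ annuli and M\"obius bands, and each of them has at most one boundary circle that does not come from $L_0$. This gives the inequality.
\end{proof}

\begin{prop}
\label{prop:cancel}
If $L_0,\dots,L_k$ are irreducible and $[L_0]+\dots+[L_k]=0$, then $[L_i]+[L_j]=0$ for some $i\ne j$.
\end{prop}

\begin{proof}
Renumber so that $u(L_0)$ is largest, and apply Lemma~\ref{lem:count}. Since $L_0$ is irreducible, $u(L_j')\ge u(L_0)$ for some $j\geq 1$. As $u(L_0)\ge u(L_j)$, this forces $L_j'=L_j$. By the inequality in the lemma, every other $L_i'$ has $u(L_i')=0$ and so represents $0$. Thus $[L_0]+[L_j]=0$.
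\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By induction on the number of components, the class of every link lies in the subgroup generated by the irreducible links. So the map is onto.

Suppose that $(k_x)$ is a non-zero element of the kernel, where we take $k_x\in\{0,1\}$ for $x\in\mP_2$. Write each $k_xx$ as a sum of $|k_x|$ copies of $x$ or of $-x$, according to the sign of $k_x$. This expresses $0$ as a non-empty sum of classes of irreducible links. By the choice of $\mP_\infty$ and $\mP_2$, no two of its terms add up to $0$, contrary to Proposition~\ref{prop:cancel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
If $[L]$ has a minimizer $L_1\#L_2$ with $u(L_1),u(L_2)\ge1$, then $u(L_1),u(L_2)<u(L)$, so $L$ is not irreducible. Hence irreducible links represent primes.

Conversely, let $L_0$ be a minimizer of $x\ne0$, and suppose that $L_0$ is not irreducible. Then there is a relation $[L_0]+\dots+[L_k]=0$ with $u(L_i)<u(L_0)$ for $i\ge1$. By Lemma~\ref{lem:count}, the connected sum of the links $-(L_i')^*$ represents $x$ and has at most $u(L_0)$ unmarked components. It is therefore a minimizer, with exactly $u(L_0)\geq1$ of them. Each summand has fewer, so at least two summands have an unmarked component, and $x$ is not prime. The second assertion now follows from Theorem~\ref{thm:basis}.
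\end{proof}

\section{Elements detected by linking numbers}

We now prove Proposition~\ref{prop:example} and deduce Theorem~\ref{thm:main}. Define the {\it weight} of an unmarked component $K$ to be $|\lk(O,K)|$, where $O$ is the marked component. Weights are unchanged by mirror images, reversals and connected sums. In a connected sum, two unmarked components from the same summand keep their linking number, and two from different summands have linking number $0$.

\begin{lem}
\label{lem:pair}
Suppose that $[L]=0$ in $\mL_0$ and that all weights of $L$ are odd. Orient each unmarked component $K$ so that $\lk(O,K)>0$. Then the unmarked components can be partitioned into pairs $\{K,K'\}$, with $K$ and $K'$ of equal weight, so that any two different pairs $\{J,J'\}$ and $\{K,K'\}$ satisfy
\begin{equation}
\label{eq:pair}
\lk(J,K)+\lk(J',K')=\lk(J,K')+\lk(J',K).
\end{equation}
\end{lem}

\begin{proof}
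Linking numbers in $S^3$ are intersection numbers in $B^4$. So the boundaries of two disjoint surfaces in $B^4$ have even linking number, and have linking number $0$ if the surfaces are oriented. Apply this to the components of a null surface for $L$. Since $O$ bounds the disk and the weights are odd, there is no M\"obius band, and the annuli pair up the unmarked components. Orient each annulus. Its boundary has linking number $0$ with $O$, so it has the form $K-K'$ with $K$ and $K'$ of equal weight. Two different annuli give $\lk(J-J',K-K')=0$, which is \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
A relation in $\tmL_0$ also holds in $\mL_0$, so we only need to exclude relations in $\mL_0$, and to establish them in $\tmL_0$.

\smallskip
(1) Let $T_n=O\cup X\cup Y$, where $O\cup X$ is the positive Hopf link with $O$ marked, and $Y$ is the $(n,1)$-cable of $X$. Thus
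\[
\lk(O,X)=1,\qquad \lk(O,Y)=n,\qquad \lk(X,Y)=1 .
\]
Suppose that $\sum_m k_m[T_m]=0$ is a non-trivial relation in $\mL_0$. After changing all signs if necessary, $k_n>0$ for some $n$. Apply Lemma~\ref{lem:pair} to the connected sum that has $|k_m|$ copies of $T_m$ or of $-T_m^*$ for each $m$, according to the sign of $k_m$.

Let $X$ and $Y$ be the unmarked components of one copy of $T_n$. Their weights differ, so they lie in different pairs, and their partners $X'$ and $Y'$ lie outside this copy. Hence \eqref{eq:pair} reads $1+\lk(X',Y')=0$. But $Y'$ has weight $n$, so it lies in another copy of $T_n$, and $X'$ has weight $1$. Therefore $\lk(X',Y')$ is $1$ if $X'$ lies in that copy, and $0$ otherwise. This is a contradiction.

\smallskip
(2) Write $S^3=(\mathbb{C}\times\mathbb{R})\cup\{\infty\}$, and let $O$ be the axis $(\{0\}\times\mathbb{R})\cup\{\infty\}$. The map
\[
\varphi(z,t)=(\sqrt{-1}\,z,-t)
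\]
reverses the orientations of both $S^3$ and $O$, and generates a free action of $\Z/4\Z$ on $S^3\setminus O$. Take an oriented knot $C_0\subset S^3\setminus O$ with $\lk(O,C_0)=n$. By general position we may assume that the four oriented knots $C_j=\varphi^j(C_0)$, $j\in\Z/4\Z$, are disjoint. They all have $\lk(O,C_j)=n$. Put $\ell_{jk}=\lk(C_j,C_k)$.

We may also assume that $\ell_{01}\ne0$. Otherwise, clasp $C_0$ with $C_1$ along a generic arc in $S^3\setminus O$, and repeat this equivariantly along the three other images of the arc. Only the first of the four clasps involves both $C_0$ and $C_1$, so $\ell_{01}$ becomes $\pm1$. Now mark $O$ and set
\[
R_n=O\cup C_0\cup(-C_1)\cup C_2\cup(-C_3).
\]
Since $\varphi(R_n)=-R_n$, the link $R_n$ is isotopic to $-R_n^*$, and $2[R_n]=0$ in $\tmL_0$.

It remains to show that neither $R_n$ nor $R_n\#R_m$ $(m\ne n)$ represents $0$ in $\mL_0$. In either link the components of weight $n$ are $C_0,\dots,C_3$, so Lemma~\ref{lem:pair} would pair these among themselves. By \eqref{eq:pair}, two of the three sums
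\[
\ell_{01}+\ell_{23},\qquad \ell_{02}+\ell_{13},\qquad \ell_{12}+\ell_{30}
\]
would then be equal. However, $\ell_{j+1,k+1}=-\ell_{jk}$ because $\varphi$ reverses the orientation of $S^3$. So the three sums are $2\ell_{01}$, $0$ and $-2\ell_{01}$, which are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are only countably many link types, so the sets $\mP_\infty$ and $\mP_2$ in Theorem~\ref{thm:basis} are countable. By Proposition~\ref{prop:example}, the group $\mL_0^*$ has infinite rank and infinitely many elements of order $2$. Hence both sets are infinite.
\end{proof}

\end{document}
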